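\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cn}{\mathcal{N}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\begin{center}
{\Large\bf A short proof of H\"older Gaussian bounds\\[1mm]
for Robin operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be an elliptic operator in divergence form on a bounded Lipschitz domain
in $\Ri^d$, with real measurable principal coefficients, complex lower-order
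coefficients and a complex Robin boundary condition.
Ter Elst and Wong proved that its heat kernel has Gaussian and H\"older Gaussian
bounds.
We obtain their theorem directly from De Giorgi's interior estimate for the real
equation $\divv(C\nabla w)=0$, applied in dimension $d+4$.
The proof needs no Morrey or Campanato spaces and no iteration.
The same argument gives H\"older bounds for the Dirichlet-to-Neumann semigroup,
without the earlier loss in dimension two.
\end{abstract}

\section{Introduction} \label{S1}

Gaussian bounds for heat kernels of divergence form operators with real measurable
coefficients go back to Aronson \cite{Aro}.
For Robin boundary conditions with a real boundary coefficient they are due to
Arendt--ter Elst \cite{AE1} and Daners \cite{Dan1}, \cite{Dan2}.
H\"older Gaussian bounds were obtained for Dirichlet and Neumann conditions in
\cite{AT}, and for mixed conditions in \cite{ERe} and \cite{BCE}.
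Ter Elst and Wong \cite{EW} established both kinds of bounds for Robin conditions,
allowing all coefficients except the principal ones to be complex.

The purpose of this paper is to give a short proof of their result,
\cite{EW} Theorem~1.1.
We state it with uniform constants, as in \cite{EW} Theorem~3.6.
We write $\xi\cdot\eta=\sum_k\xi_k\eta_k$, also for complex vectors, and our matrix
$C$ is the transpose of the matrix $(c_{kl})$ in \cite{EW}.

\begin{thm}[ter Elst--Wong] \label{tmain}
Fix a bounded open set $\Omega\subset\Ri^d$ with Lipschitz boundary~$\Gamma$, and
numbers $\mu,M,\tau>0$ and $\tau'\in(0,1)$.
There are $\kappa\in(0,1)$ and $\gamma,c,\omega>0$ with the following property.
Let $C\colon\Omega\to\Ri^{d\times d}$, $a,b\colon\Omega\to\Ci^d$,
$a_0\colon\Omega\to\Ci$ and $\beta\colon\Gamma\to\Ci$ be measurable and bounded in
norm by $M$, with $C(x)\xi\cdot\xi\ge\mu|\xi|^2$ for all $x\in\Omega$ and
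$\xi\in\Ri^d$.
Let $A$ be the m-sectorial operator in $L_2(\Omega)$ given by the form
\[
\gota_\beta(u,v)
=\int_\Omega\Big(C\nabla u\cdot\overline{\nabla v}+(a\cdot\nabla u)\,\overline v
   +u\,b\cdot\overline{\nabla v}+a_0\,u\,\overline v\Big)
 +\int_\Gamma\beta\,\Tr u\,\overline{\Tr v}
\]
with domain $W^{1,2}(\Omega)$.
Then $S_t=e^{-tA}$ has a continuous kernel $K_t$ for every $t>0$, and
\begin{equation} \label{egauss}
|K_t(x,y)|\le c\,t^{-d/2}\,e^{-\gamma|x-y|^2/t}\,e^{\omega t}
\end{equation}
for all $x,y\in\Omega$.
If also $x',y'\in\Omega$ and $|x-x'|+|y-y'|\le\tau\,t^{1/2}+\tau'\,|x-y|$, then
\begin{equation} \label{eholder}
|K_t(x,y)-K_t(x',y')|
\le c\,t^{-d/2}\Big(\frac{|x-x'|+|y-y'|}{t^{1/2}+|x-y|}\Big)^{\kappa}
    e^{-\gamma|x-y|^2/t}\,e^{\omega t}.
\end{equation}
\end{thm}

The proof in \cite{EW} follows a method of Auscher \cite{Aus}, in the version of
\cite{ERe}.
Starting from De Giorgi's theorem, one proves Morrey estimates for an inhomogeneous
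elliptic equation by comparison with homogeneous solutions and an iteration lemma.
An induction, alternating between Morrey and Campanato seminorms, then raises the
regularity of $S_tf$ and $\nabla S_tf$ step by step.
The later paper \cite{BCE} builds on the same method, and Kim \cite{Kim} also uses a
Morrey bootstrap to pass from elliptic to parabolic H\"older estimates.

We start from De Giorgi's theorem too, but we rewrite the equation so that the
theorem applies as it stands.
This takes three observations.
\begin{itemize}
\item
By the Hahn--Banach theorem, the boundary integral is a sum of lower-order terms
with bounded coefficients.
\item
The function $S_\zeta f$ is holomorphic, and hence harmonic, in the complex
time~$\zeta$.
So the Laplacian in $\zeta$ can be added to the heat equation, which makes it a
homogeneous elliptic equation in $d+2$ variables.
\item
On the harmonic function $e^{s_1+is_2}$, multiplication by a complex number
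$\alpha'+i\alpha''$ agrees with the real vector field
$\alpha'\partial_{s_1}+\alpha''\partial_{s_2}$.
Multiplying the solution by this function therefore turns complex lower-order
coefficients into real principal coefficients, in $d+4$ variables.
\end{itemize}
A reflection then removes the boundary.

These devices have precedents.
Daners \cite{Dan2} changed the lower-order coefficients in order to make a real
Robin coefficient positive.
Multiplication by an exponential in a new variable is Agmon's device for resolvent
estimates \cite{Agm}, and it is also the Kaluza--Klein description of a magnetic
potential as part of a metric.
Parabolic equations were converted into elliptic equations with an extra variable,
for the purpose of unique continuation, by Landis--Oleinik \cite{LO} and
Lin \cite{Lin}.
Reflection in a Lipschitz boundary is classical, and Nittka \cite{Nit} used it for
Robin problems.
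The Gaussian factor comes from Davies' exponential weights \cite{Dav}, and the last
step, from semigroup bounds to kernel bounds, is the standard one
(compare \cite{EO1} Lemma~A.1).
What we believe to be new is the combination of the three observations, which
replaces the Morrey--Campanato theory altogether.

Section~\ref{S2} lists the classical results that we use and disposes of the
boundary integral.
Theorem~\ref{tmain} is proved in Section~\ref{S3}.
Section~\ref{S4}, which is not needed for that proof, applies the method to the
Dirichlet-to-Neumann semigroup.

\section{Preliminaries} \label{S2}

For an open set $Z\subset\Ri^n$ let $\ce_p(Z,\mu,M)$ consist of the measurable
$C\colon Z\to\Ri^{n\times n}$ such that, almost everywhere, $\|C\|\le M$ and
$C\xi\cdot\xi\ge\mu|\xi|^2$ for all $\xi\in\Ri^n$.
Since $C$ is real, the last condition is equivalent to
$\RRe C\xi\cdot\overline\xi\ge\mu|\xi|^2$ for all $\xi\in\Ci^n$.
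We write $(C,a,b,a_0)\in\ce(Z,\mu,M)$ if in addition $a,b\colon Z\to\Ci^n$ and
$a_0\colon Z\to\Ci$ are measurable and $|a|,|b|,|a_0|\le M$.
By $\Lip_c(Z)$ we denote the real Lipschitz functions with compact support in~$Z$.

The only regularity theorem that we quote is the following.
It is \cite{GT} Theorem~8.24 on the unit ball, rescaled and applied to the real and
imaginary parts of~$w$.
Symmetry of $C$ is not required.

\begin{thm}[De Giorgi] \label{tDG}
Given $n\ge2$ and $\mu,M>0$, there are $\kappa\in(0,1)$ and $c>0$ with the following
property.
Let $B=B(p,R)\subset\Ri^n$, $C\in\ce_p(B,\mu,M)$ and $w\in W^{1,2}(B)$, and suppose
that $\int_BC\nabla w\cdot\nabla\varphi=0$ for all $\varphi\in\Lip_c(B)$.
Then $w$ has a continuous representative, and for all $q\in B(p,R/2)$
\[
|w(p)|\le c\,R^{-n/2}\|w\|_{L_2(B)},\qquad
|w(p)-w(q)|\le c\,\Big(\frac{|p-q|}{R}\Big)^\kappa R^{-n/2}\|w\|_{L_2(B)}.
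\]
\end{thm}

From form theory we use this fact (\cite{Kat} Theorems VI.2.1 and IX.1.24).
If the numerical range of a densely defined closed form lies in the closed sector
of half-angle $\frac\pi2-\theta$ about $[0,\infty)$, where $0<\theta<\frac\pi2$, then
the associated semigroup is holomorphic and contractive on
$\Sigma_\theta=\{\zeta\ne0:|\arg\zeta|<\theta\}$.

From now on $\Omega$ is as in Theorem~\ref{tmain}.
We put $\Omega(x,r)=\Omega\cap B(x,r)$, and write $(\cdot,\cdot)$ and $\|\cdot\|_2$
for the inner product and norm of $L_2(\Omega)$.
Let $E=(-1,1)^d$ and $E^-=\{x\in E:x_d<0\}$.
Each $x\in\Gamma$ has a {\bf chart}, that is, an open neighbourhood $U$ and a
bi-Lipschitz bijection $\Phi\colon U\to E$ with $\Phi(x)=0$ and
$\Phi(\Omega\cap U)=E^-$.
For $p\in\{1,2\}$ the Lipschitz functions are dense in $W^{1,p}(\Omega)$ and the
trace is bounded from $W^{1,p}(\Omega)$ into $L_p(\Gamma)$; see \cite{Nec} Chapter~2.
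Let $c_\Gamma$ be its norm for $p=1$, where $W^{1,1}(\Omega)$ carries the norm
$\int_\Omega(|g|^2+|\nabla g|^2)^{1/2}$.

\begin{lemma} \label{lHB}
For every $\beta\in L_\infty(\Gamma)$ there are measurable $h\colon\Omega\to\Ci^d$ and
$h_0\colon\Omega\to\Ci$ with $|h|,|h_0|\le c_\Gamma\|\beta\|_\infty$ such that
\[
\int_\Gamma\beta\,\Tr u\,\overline{\Tr v}
=\int_\Omega\Big((h\cdot\nabla u)\,\overline v+u\,h\cdot\overline{\nabla v}
   +h_0\,u\,\overline v\Big)
\]
for all $u,v\in W^{1,2}(\Omega)$.
If $\beta$ is real, then $h$ and $h_0$ can be chosen real.
\end{lemma}
\begin{proof}
The map $g\mapsto(g,\nabla g)$ embeds $W^{1,1}(\Omega)$ isometrically in
$L_1(\Omega,\Ci^{1+d})$.
Extend the functional $g\mapsto\int_\Gamma\beta\Tr g$ by the Hahn--Banach theorem.
This gives $(h_0,h)\in L_\infty(\Omega,\Ci^{1+d})$ of norm at most
$c_\Gamma\|\beta\|_\infty$ such that
$\int_\Gamma\beta\Tr g=\int_\Omega(h_0\,g+h\cdot\nabla g)$ for all
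$g\in W^{1,1}(\Omega)$.
For real $\beta$ we may replace $(h_0,h)$ by its real part.
Now take $g=u\overline v$ with $u,v$ Lipschitz, and use density.
\end{proof}

Thus $\gota_\beta$ is equal to the form without boundary term whose coefficients are
\[
(C,\,a+h,\,b+h,\,a_0+h_0)\in\ce(\Omega,\mu,(1+c_\Gamma)M).
\]
It therefore suffices to prove Theorem~\ref{tmain} for $\beta=0$.
In that case we denote the form by~$\gota$.

\section{Robin boundary conditions} \label{S3}

We begin with an elliptic estimate on cylinders over $\Omega$.
The test functions in it need not vanish over $\Gamma$, so the boundary condition
there is the natural one.

\begin{prop} \label{pell}
Given $m\in\Ni$ and $\mu,M>0$, there are $\kappa,\varepsilon\in(0,1)$ and $c>0$ with
the following property.
Let $r\in(0,1]$, $Q=(-r,r)^m$ and $(C,a,b,a_0)\in\ce(\Omega\times Q,\mu,M)$.
Let $w\in W^{1,2}(\Omega\times Q)$ satisfy
\begin{equation} \label{eell}
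\int_{\Omega\times Q}\Big(C\nabla w\cdot\nabla\varphi
  +r^{-1}(a\cdot\nabla w)\,\varphi+r^{-1}w\,b\cdot\nabla\varphi
  +r^{-2}a_0\,w\,\varphi\Big)=0
\end{equation}
for all $\varphi\in\Lip_c(\Ri^d\times Q)$, and put
$N(x)=r^{-(d+m)/2}\|w\|_{L_2(\Omega(x,r)\times Q)}$.
Then $w$ has a continuous representative, and
\[
|w(x,0)|\le c\,N(x),\qquad
|w(x,0)-w(x',0)|\le c\,\Big(\frac{|x-x'|}{r}\Big)^\kappa N(x)
\]
for all $x,x'\in\Omega$ with $|x-x'|\le\varepsilon r$.
\end{prop}
\begin{proof}
{\bf Step 1.} Suppose that $a$, $b$ and $a_0$ vanish.
Then $w$ is continuous by Theorem~\ref{tDG}.
Choose finitely many charts $(U,\Phi)$ such that the sets $U'=\Phi^{-1}(\frac12E)$
cover~$\Gamma$.
Take $L\ge2$ so large that all $\Phi$ and $\Phi^{-1}$ are $L$-Lipschitz, each $U'$
has distance at least $1/L$ to $\Ri^d\setminus U$, and each point of $\Omega$ outside
all $U'$ has distance at least $1/L$ to~$\Gamma$.
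Put $R=r/L$ and $\varepsilon=1/(4L^2)$.
If $x$ lies in no $U'$, apply Theorem~\ref{tDG} on the ball
$B((x,0),R)\subset\Omega(x,r)\times Q$.

Otherwise $x\in U'$ for some chart, and then $x'\in U$.
Let $\Psi(y,z)=(\Phi(y),z)$, and on $E^-\times Q$ define
\[
w_1=w\circ\Psi^{-1},\qquad
C_1=\big(|\det D\Psi|^{-1}\,D\Psi\,C\,(D\Psi)^T\big)\circ\Psi^{-1}.
\]
Let $J$ be the reflection in the $d$-th coordinate.
Extend $w_1$ and $C_1$ to $E\times Q$ by requiring $w_1=w_1\circ J$ and
$C_1=J\,(C_1\circ J)\,J$.
Then $w_1\in W^{1,2}(E\times Q)$ and
$C_1\in\ce_p(E\times Q,L^{-d-2}\mu,L^{d+2}M)$.
For $\varphi\in\Lip_c(E\times Q)$ we have
\[
\int_{E\times Q}C_1\nabla w_1\cdot\nabla\varphi
=\int_{E^-\times Q}C_1\nabla w_1\cdot\nabla(\varphi+\varphi\circ J)=0,
\]
by (\ref{eell}) with the test function $(\varphi+\varphi\circ J)\circ\Psi$.
So Theorem~\ref{tDG} applies to $w_1$ on the ball $B=B(\Psi(x,0),R)\subset E\times Q$.
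The point $\Psi(x',0)$ is within $R/4$ of its centre.
Let $B^-=B\cap(E^-\times Q)$.
Then $J$ maps the upper part of $B$ into $B^-$, and $\Psi^{-1}$ maps $B^-$ into
$\Omega(x,r)\times Q$.
Hence $\|w_1\|_{L_2(B)}^2\le2L^d\|w\|_{L_2(\Omega(x,r)\times Q)}^2$, and both
estimates follow.

\smallskip\noindent
{\bf Step 2.} In the general case we add two variables.
For $p\in\Omega\times Q$ and $s\in(-r,r)^2$ put
\[
W(p,s)=e^{(s_1+is_2)/r}\,w(p).
\]
Then $\partial_{s_1}W=W/r$, $\partial_{s_2}W=iW/r$ and $\Delta_sW=0$.
Split $a=a'+ia''$, $b=b'+ib''$ and $a_0=a_0'+ia_0''$ into real and imaginary parts,
and define the real matrix
\[
\widetilde C=
\begin{pmatrix}
C & b' & b''\\
-(a')^T & \Lambda-a_0' & -a_0''\\
-(a'')^T & 0 & \Lambda
\end{pmatrix},
\qquad \Lambda=\frac\mu2+M+\frac{2M^2}{\mu}.
\]
It is bounded in terms of $\mu$ and $M$.
It is elliptic, since
\[
\widetilde C(\eta,\sigma)\cdot(\eta,\sigma)
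\ge\mu|\eta|^2-2M|\eta||\sigma|+(\Lambda-M)|\sigma|^2
\ge\tfrac\mu2\,(|\eta|^2+|\sigma|^2)
\]
for all $\eta\in\Ri^{d+m}$ and $\sigma\in\Ri^2$.
For $\varphi\in\Lip_c(\Ri^d\times(-r,r)^{m+2})$ one has
\begin{align*}
\widetilde C\nabla W\cdot\nabla\varphi
={}&C\nabla_pW\cdot\nabla_p\varphi+r^{-1}W\,b\cdot\nabla_p\varphi\\
&-(a'\cdot\nabla_pW)\,\partial_{s_1}\varphi-(a''\cdot\nabla_pW)\,\partial_{s_2}\varphi
 -r^{-1}a_0\,W\,\partial_{s_1}\varphi+\Lambda\,\nabla_sW\cdot\nabla_s\varphi.
\end{align*}
The coefficients do not depend on $s$.
So integration by parts in $s$ turns the second line into
$r^{-1}(a\cdot\nabla_pW)\,\varphi+r^{-2}a_0\,W\varphi$.
Now (\ref{eell}), with the test function $\varphi(\cdot,s)$ for each~$s$, gives
\[
\int_{\Omega\times(-r,r)^{m+2}}\widetilde C\nabla W\cdot\nabla\varphi=0.
\]
Hence Step~1 applies to $W$, with $m+2$ in place of~$m$.
In particular $W$ has a continuous representative.
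Then $e^{-(s_1+is_2)/r}W(p,s)$ is independent of $s$, so $W(\cdot,0)$ is a continuous
representative of~$w$.
Finally $|W(p,s)|\le e\,|w(p)|$, so the quantity $N(x)$ for $W$ is at most $2e$ times
that for~$w$.
\end{proof}

For the rest of this section let $(C,a,b,a_0)\in\ce(\Omega,\mu,M)$ and $\beta=0$.
For $\xi\in\Ri^d$ put $e_\xi(x)=e^{\xi\cdot x}$.
The next lemma is Davies' weighted $L_2$-estimate in complex time.

\begin{lemma} \label{ldavies}
There are $\theta\in(0,\frac\pi2)$ and $\omega_0>0$, depending only on $\mu$ and $M$,
such that $S$ is holomorphic on $\Sigma_\theta$ and
\[
\|e_\xi\,S_\zeta f\|_2\le e^{\omega_0(1+|\xi|^2)\RRe\zeta}\,\|e_\xi f\|_2
\]
for all $\zeta\in\Sigma_\theta$, $\xi\in\Ri^d$ and $f\in L_2(\Omega)$.
\end{lemma}
\begin{proof}
Since $\Omega$ is bounded, multiplication by $e_\xi$ is an automorphism of both
$L_2(\Omega)$ and $W^{1,2}(\Omega)$.
The operator $e_\xi Ae_{-\xi}$ is associated with the form
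$\gota^\xi(u,v)=\gota(e_{-\xi}u,e_\xi v)$, which arises from $\gota$ on replacing
$\nabla u$ by $\nabla u-u\xi$ and $\nabla v$ by $\nabla v+v\xi$.
With $\omega_0=4(M+2M^2/\mu)$ we get
\begin{align*}
\Big|\gota^\xi(u,u)-\int_\Omega C\nabla u\cdot\overline{\nabla u}\Big|
&\le2M(1+|\xi|)\|\nabla u\|_2\|u\|_2+M(1+|\xi|)^2\|u\|_2^2\\
&\le\tfrac12\mu\|\nabla u\|_2^2+\tfrac12\omega_0(1+|\xi|^2)\|u\|_2^2=:q(u).
\end{align*}
So $\gota^\xi(u,u)+\omega_0(1+|\xi|^2)\|u\|_2^2$ has real part at least $q(u)$, and
imaginary part at most $(1+2M/\mu)\,q(u)$ in modulus.
The shifted form is therefore closed, and its semigroup is holomorphic and
contractive on $\Sigma_\theta$, where $\cot\theta=1+2M/\mu$.
\end{proof}

Now we regard the complex time as two more elliptic variables.

\begin{prop} \label{psemi}
There are $\kappa\in(0,1)$ and $c,\omega>0$, depending only on $\Omega$, $\mu$
and~$M$, such that $S_tf$ has a continuous representative and
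\begin{align}
|(S_tf)(x)|&\le c\,t^{-d/4}\,e^{\omega(1+|\xi|^2)t}\,e^{-\xi\cdot x}\,\|e_\xi f\|_2,
\label{esup}\\
|(S_tf)(x)-(S_tf)(x')|&\le c\,t^{-d/4}\,e^{\omega t}
   \Big(\frac{|x-x'|}{t^{1/2}}\Big)^\kappa\|f\|_2 \label{eosc}
\end{align}
for all $t>0$, $f\in L_2(\Omega)$, $\xi\in\Ri^d$ and $x,x'\in\Omega$.
\end{prop}
\begin{proof}
Let $\delta=\frac12\sin\theta$, $r=\min(1,(\delta t)^{1/2})$ and $Q=(-r,r)^2$, viewed
as a subset of~$\Ci$.
If $z=z_1+iz_2\in\overline Q$, then $t+rz\in\Sigma_\theta$ and $\RRe(t+rz)\le2t$.
Define
\[
w(\cdot,z)=S_{t+rz}f.
\]
Near $\overline Q$ this is a holomorphic function of $z$ with values in $\dom(A)$,
and hence with values in $W^{1,2}(\Omega)$.
So $w\in W^{1,2}(\Omega\times Q)$.
Moreover $\partial_{z_1}w=-rAw$ and $\Delta_zw=0$, whence
\[
Aw-\Delta_zw+r^{-1}\partial_{z_1}w=0.
\]
Take the inner product with $\varphi(\cdot,z)$, where
$\varphi\in\Lip_c(\Ri^d\times Q)$, integrate over $Q$, and integrate the term with
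$\Delta_z$ by parts.
The result is (\ref{eell}) with the coefficients
\[
\big(C\oplus I_2,\ (ra,1,0),\ (rb,0,0),\ r^2a_0\big)
\in\ce(\Omega\times Q,\min(\mu,1),M+1).
\]
Thus Proposition~\ref{pell} applies.
The continuous representative of $w$ restricts to a representative of $S_{t+rz}f$
for almost every $z$.
By continuity in $z$ it does so for every $z$, in particular for $z=0$.

On $\Omega(x,r)$ we have $1\le e^{|\xi|r}e^{-\xi\cdot x}e_\xi$.
So Lemma~\ref{ldavies} gives
\[
N(x)\le2r^{-d/2}\sup_{z\in Q}\|S_{t+rz}f\|_{L_2(\Omega(x,r))}
\le2r^{-d/2}\,e^{|\xi|r}\,e^{2\omega_0(1+|\xi|^2)t}\,e^{-\xi\cdot x}\,\|e_\xi f\|_2.
\]
Since $|\xi|r\le1+|\xi|^2t$ and $r^{-2}\le e^t/(\delta t)$, this proves (\ref{esup}).
With $\xi=0$ it also proves (\ref{eosc}) when $|x-x'|\le\varepsilon r$.
When $|x-x'|>\varepsilon r$, use (\ref{esup}) with $\xi=0$ at both points, together
with $1\le(|x-x'|/(\varepsilon r))^\kappa$.
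\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}}]
By Lemma~\ref{lHB} we may take $\beta=0$.
The adjoint form has coefficients
$(C^T,\overline b,\overline a,\overline{a_0})\in\ce(\Omega,\mu,M)$, so
Proposition~\ref{psemi} holds for $S^*$ as well.
By (\ref{esup}) and the Riesz representation theorem there are
$k_{t,x},k^*_{t,y}\in L_2(\Omega)$ such that $(S_tf)(x)=(f,k_{t,x})$ and
$(S_t^*f)(y)=(f,k^*_{t,y})$ for all $f\in L_2(\Omega)$.
Define
\[
K_{2t}(x,y)=(k^*_{t,y},k_{t,x})=\overline{(S_t^*k_{t,x})(y)}.
\]
Then $(S_{2t}f)(x)=(f,S_t^*k_{t,x})=\int_\Omega K_{2t}(x,y)f(y)\,dy$, so $K_{2t}$ is a
kernel of $S_{2t}$.
By (\ref{esup}), used for $S$ with $\xi$ and for $S^*$ with $-\xi$,
\[
|K_{2t}(x,y)|\le\|e_\xi\,k^*_{t,y}\|_2\,\|e_{-\xi}\,k_{t,x}\|_2
\le c^2\,t^{-d/2}\,e^{2\omega(1+|\xi|^2)t-\xi\cdot(x-y)}.
\]
The choice $\xi=(x-y)/(4\omega t)$ gives (\ref{egauss}).

From here on $c$ and $\omega$ may increase from line to line.
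Put $\ell=|x-x'|+|y-y'|$ and $D=|K_t(x,y)-K_t(x',y')|$.
Estimate (\ref{eosc}) bounds $\|k_{t,x}-k_{t,x'}\|_2$ and
$\|k^*_{t,y}-k^*_{t,y'}\|_2$, while (\ref{esup}) with $\xi=0$ bounds the norms of
these four vectors.
Using these bounds at time $t/2$ we find
\begin{equation} \label{eD1}
D\le c\,t^{-d/2}\,(\ell/t^{1/2})^\kappa\,e^{\omega t}.
\end{equation}
In particular $K_t$ is continuous.
Now let $\ell\le\tau t^{1/2}+\tau'|x-y|$.
Then $(1-\tau')|x-y|\le|x'-y'|+\tau t^{1/2}$, so
$|x'-y'|^2\ge\frac12(1-\tau')^2|x-y|^2-\tau^2t$.
Write $\rho=|x-y|/t^{1/2}$ and $\gamma_1=\frac12(1-\tau')^2\gamma$.
Applying (\ref{egauss}) at $(x,y)$ and at $(x',y')$ gives
\begin{equation} \label{eD2}
D\le c\,t^{-d/2}\,e^{-\gamma_1\rho^2}\,e^{\omega t}.
\end{equation}
The geometric mean of (\ref{eD1}) and (\ref{eD2}) is
\[
D\le c\,t^{-d/2}\Big(\frac{\ell}{t^{1/2}+|x-y|}\Big)^{\kappa/2}
   (1+\rho)^{\kappa/2}\,e^{-\gamma_1\rho^2/2}\,e^{\omega t}.
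\]
Since $(1+\rho)^{\kappa/2}e^{-\gamma_1\rho^2/4}$ is bounded, both (\ref{egauss}) and
(\ref{eholder}) hold with $\kappa/2$ and $\gamma_1/4$ in place of $\kappa$
and~$\gamma$.
All constants depend only on $\Omega$, $\mu$, $M$, $\tau$ and $\tau'$.
\end{proof}

\section{The Dirichlet-to-Neumann semigroup} \label{S4}

A second Morrey induction is carried out in \cite{EW} for the Dirichlet-to-Neumann
semigroup.
Proposition~\ref{pell} replaces that one too.

Let $d\ge2$ and $(C,a,b,a_0)\in\ce(\Omega,\mu,M)$.
Let $V$ be the space of all $u\in W^{1,2}(\Omega)$ with $\gota(u,v)=0$ for every
$v\in W^{1,2}_0(\Omega)$.
Assume that $0$ is not a Dirichlet eigenvalue, that is, $\Tr$ is injective on~$V$.
Then $W^{1,2}(\Omega)=V\oplus W^{1,2}_0(\Omega)$ by the Fredholm alternative, and
Ehrling's lemma gives $\mu_1,\omega_1>0$ with
\begin{equation} \label{ecoer}
\mu_1\|u\|_{W^{1,2}(\Omega)}^2\le\RRe\gota(u,u)+\omega_1\|\Tr u\|_{L_2(\Gamma)}^2
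\qquad(u\in V).
\end{equation}
By \cite{AE2} Corollary~2.2, these two facts yield an m-sectorial operator $\cn$ in
$L_2(\Gamma)$, the {\bf Dirichlet-to-Neumann operator}.
Its graph consists of the pairs $(\Tr u,\psi)$ with $u\in V$, $\psi\in L_2(\Gamma)$
and $\gota(u,v)=\int_\Gamma\psi\,\overline{\Tr v}$ for all $v\in W^{1,2}(\Omega)$.
Let $T_t=e^{-t\cn}$.

\begin{thm} \label{tdtn}
There are $\kappa\in(0,1)$ and $c,\omega>0$ such that $T_tg$ has a continuous
representative and
\[
|(T_tg)(x)|\le c\,t^{-\frac{d-1}2}e^{\omega t},\qquad
|(T_tg)(x)-(T_tg)(x')|\le c\,t^{-\frac{d-1}2}\Big(\frac{|x-x'|}{t}\Big)^\kappa e^{\omega t}
\]
for all $t>0$, $x,x'\in\Gamma$ and $g\in L_2(\Gamma)$ with $\|g\|_{L_2(\Gamma)}\le1$.
\end{thm}
\begin{proof}
By the semigroup law it suffices to treat $t\le1$.
Fix a small $\delta\in(0,1)$ such that $1+[-\delta,\delta]^2$ lies in the open sector
on which $T$ is holomorphic.
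Put $r=\delta t$ and $Q=(-r,r)^2$, and let $w(\cdot,z)$ be the element of $V$ with
trace $T_{t+z}g$.
By (\ref{ecoer}) the inverse of $\Tr|_V$ is bounded from $\dom(\cn)$ into
$W^{1,2}(\Omega)$.
So $w(\cdot,z)$ is holomorphic near $\overline Q$ with values in $W^{1,2}(\Omega)$.
For $z\in Q$ we have $\|T_{t+z}\|\le c$ and $\|\cn T_{t+z}\|\le c/t$, so
(\ref{ecoer}) also gives $\|\nabla_xw(\cdot,z)\|_2^2\le c/t$.

By the definition of $\cn$,
\[
\gota(w(\cdot,z),v)+\int_\Gamma\Tr\big(\partial_{z_1}w(\cdot,z)\big)\,\overline{\Tr v}
-(\Delta_zw(\cdot,z),v)=0
\]
for all $v\in W^{1,2}(\Omega)$, the last term being zero.
Rewrite the boundary integral by Lemma~\ref{lHB}, with $\beta=1$ and real $h,h_0$.
Take $v=\varphi(\cdot,z)$ and integrate over~$Q$.
Then integrate by parts in $z$ in the terms
$(h\cdot\nabla_x\partial_{z_1}w)\,\varphi$ and $(\Delta_zw)\,\varphi$.
We obtain (\ref{eell}) with the coefficients
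\[
\begin{pmatrix}C&h&0\\-h^T&1&0\\0&0&1\end{pmatrix},\qquad
(ra,rh_0,0),\qquad(rb,0,0),\qquad r^2a_0.
\]
The matrix is real, and it is elliptic because $h$ enters antisymmetrically.
So Proposition~\ref{pell} applies.

Let $\Omega_\rho=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<\rho\}$.
The fundamental theorem of calculus in the last coordinate of each chart gives
\[
\|u\|_{L_2(\Omega_\rho)}^2
\le c\,\big(\rho\,\|\Tr u\|_{L_2(\Gamma)}^2+\rho^2\,\|\nabla u\|_2^2\big)
\]
for all $u\in W^{1,2}(\Omega)$ and $\rho\le2\delta$, provided $\delta$ was chosen small
enough.
With $\rho=2r$ we get $\|w(\cdot,z)\|_{L_2(\Omega_{2r})}^2\le c\,t$.
Hence $N(x)\le c\,t^{-(d-1)/2}$ for all $x\in\Omega_r$.
Therefore $w(\cdot,0)$ satisfies both claimed estimates on $\Omega_r$; for
$|x-x'|>\varepsilon r$ the second follows from the first.
So $w(\cdot,0)$ extends continuously to $\overline\Omega$, and its boundary values
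represent its trace $T_tg$.
\end{proof}

For $d\ge3$ this is \cite{EW} Theorem~5.5, which is combined there with the Poisson
bounds of \cite{EO2} to give H\"older Poisson bounds.
For $d=2$ it removes the extra factor $t^{-\varepsilon}$ in \cite{EW}
Proposition~5.7(b).

\end{document}
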